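# Self-Binding of Laser-Illuminated Bose Condensates below the "Gravitational" Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian trial state predicts that a condensate with laser-induced "gravitation" binds itself only above an intensity $I_0$ fixed by the scattering length $a$. We study the exact threshold $I_c(N)$ of the same mean-field model for $N$ atoms, with kinetic energy retained and for any set of noninterfering beams. It always tends to zero as $N$ grows. For a laser triad of wavelength $\lambda$, $I_c\le1.48\,I_0\lambda/Na$ for every $N$. No illumination beats this $1/N$ law, and collinear beams give the best asymptotic coefficient. For isotropic light, $I_c$ is of order $I_0/\ln N$. Spherical clouds then require asymptotically $28I_0/\ln N$, while nonspherical ones bind earlier.

## I. Introduction

O'Dell *et al.* [1] showed that triads of off-resonant laser beams induce a $1/r$ attraction between nearby atoms. Giovanazzi, O'Dell and Kurizki [2] estimated when this attraction can replace a trap. Using the directionally averaged potential, a spherical Gaussian and the Thomas-Fermi (TF) approximation, they obtained the threshold

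$$I_0=\frac{48\pi}{7}\frac{\hbar^2c\,\epsilon_0^2}{m\alpha^2}\,a ,\tag{1}$$

where $m$ is the atomic mass and $\alpha$ the polarizability. They applied this value to triads, and bounded the atom number by requiring the cloud to fit within a wavelength.

The closest later work is by the same authors [3]. For a *single* beam they found pencil-shaped variational states, with or without a half-wavelength modulation, and TF binding at arbitrarily low intensity. They also noted that kinetic energy matters when $I/I_0\sim\lambda/Na$, which anticipates the scale of our collimated-beam result. Related studies treat mutual focusing of light and atoms [4,5], crystallization of a transversely trapped gas [6], and numerical solutions for the pure $1/r$ potential [7].

Trial states can establish binding but cannot exclude it. Here we bound the threshold of the retarded potential from both sides, over all wavefunctions. To our knowledge the lower bounds, the optimality of collinear beams, and the vanishing of the threshold for the isotropic potential of Ref. [2] are new. We derive the threshold (Sec. II), its consequences for atom number and density (Sec. III), and the associated Rayleigh rate (Sec. IV). Section V concludes.

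## II. Self-Binding Threshold Intensity

### A. Threshold condition

An *illumination* is a probability distribution $\mu$ of the total intensity $I$ over directions $\mathbf n$ and unit polarizations $\mathbf e\perp\mathbf n$. As in Refs. [1,2], different beams do not interfere. We take $a>0$ and no trap. Lengths are in units of $1/q=\lambda/2\pi$, and energies in units of $E_R=\hbar^2q^2/2m$.

The pair potential [1,8] is $-(I\alpha^2q^3/c\epsilon_0^2)K$, where $K=\int K_{\mathbf n,\mathbf e}\,d\mu$ and

$$K_{\mathbf n,\mathbf e}=\frac{\cos z}{4\pi}\left[(1-\sigma)\frac{\cos r}{r}-(1-3\sigma)\frac{\cos r+r\sin r}{r^3}\right].\tag{2}$$

Here $z=\mathbf n\cdot\mathbf r$, $\sigma=|\mathbf e\cdot\mathbf r|^2/r^2$, and the $r^{-3}$ singularity is a principal value. Separating the static dipolar term gives

$$K=K_{\rm dip}+K_{\rm reg},\qquad \hat K_{\rm dip}=\int\Big(\frac13-\frac{|\mathbf e\cdot\mathbf k|^2}{k^2}\Big)d\mu,\qquad |K_{\rm reg}|\le \frac Cr .\tag{3}$$

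A hat denotes the Fourier transform, and $C$ a constant that may change from line to line. For triads and for isotropic light, $K_{\rm dip}=0$.

Write $\langle f,Jg\rangle=\int f^*\,(J*g)$. For a normalized $\psi\in H^1(\mathbb R^3)$ with $\rho=|\psi|^2$, the Gross-Pitaevskii energy per atom is

$$E=T+MP-\gamma Q,\qquad T=\int|\nabla\psi|^2,\quad P=\int\rho^2,\quad Q=\langle\rho,K\rho\rangle,\tag{4}$$

$$M=8\pi^2\frac{Na}{\lambda},\qquad \gamma=\frac{12}{7}\frac{I}{I_0}M .$$

Replacing $\psi$ by $|\psi|$ does not raise $E$, so we take $\psi=\sqrt\rho$. Negative energies occur exactly when $I>I_c$, where

$$\frac{I_c}{I_0}=\frac{7}{12M\Lambda(M)},\qquad \Lambda(M)=\sup_\psi\frac{Q}{T+MP}.\tag{5}$$

We shall see that $0<\Lambda<\infty$. It follows from Eq. (5) that $I_c$ is nonincreasing in $N$ and $NI_c$ is nondecreasing.

Two numbers characterize the illumination. Let $w$ be the largest fraction of the intensity travelling exactly along one axis, in either sense. Let $b\le1$ be the largest eigenvalue of $\mathbb 1-\int\mathbf n\otimes\mathbf n\,d\mu$. Collinear beams have $w=b=1$, and a triad has $w=1/3$, $b=2/3$.

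We also need one universal constant. With $\mathbf r=(\mathbf x,z)$, put

$$h(\xi)=\int_\xi^\infty\frac{\sin t}{t}dt,\qquad H_*=\frac1{16\pi}h\Big(\frac{x^2}{2|z|}\Big),\qquad Q_*=\langle\nabla_\perp\rho,H_*\nabla_\perp\rho\rangle,$$

$$\Lambda_*=\sup_\psi\frac{Q_*}{T_\perp},\qquad C_*=\frac{7}{96\pi^2\Lambda_*}.\tag{6}$$

The supremum is over normalized $\psi$ with $T_\perp=\int|\nabla_\perp\psi|^2<\infty$. Our results are as follows.

**(i) Collimated beams.** For every illumination and every $N$,

$$\frac{I_c}{I_0}\le\frac{C_*}{w}\frac{\lambda}{Na},\qquad 0.271<C_*<0.491 .\tag{7}$$

Moreover,

$$\max\Big(\frac{C_*}{b},\frac{0.100}{w}\Big)\le\lim_{N\to\infty}\frac{Na}{\lambda}\frac{I_c}{I_0}\le\frac{C_*}{w}.\tag{8}$$

The limit is therefore finite if and only if $w>0$. Its minimum over all illuminations is exactly $C_*$, attained by collinear beams of any polarization.

**(ii) Isotropic light.** For the averaged potential of Ref. [2], as $N\to\infty$,

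$$\frac{28}{3}\Big(1+\frac{2}{3\pi}\Big)-o(1)\le\frac{I_c}{I_0}\ln M\le\frac{56}{3}+o(1).\tag{9}$$

If only spherically symmetric states are admitted, the threshold is

$$I_c^{\rm sph}=\big(28+o(1)\big)\frac{I_0}{\ln M}.\tag{10}$$

**(iii) Arbitrary illumination.** At each $N$, no illumination has a higher threshold than isotropic light. Hence $I_c\to0$ in every case.

**(iv) Ground states.** For $I<I_c$ there is no ground state. For $I>I_c$ a ground state exists, provided that $K_{\rm dip}=0$ or $I\le7I_0/4$. The proviso excludes dipolar collapse.

### B. Gradient form of the interaction

We first rewrite $Q$ so that it can be compared with the kinetic energy. For one beam put $G=\cos r/4\pi r$, $K_0=G\cos z$ and $\partial_e=\mathbf e\cdot\nabla$. Since $\partial_e z=0$, Eq. (2) is the distribution

$$K_{\mathbf n,\mathbf e}=K_0+\partial_e\partial_{e^*}K_0+\tfrac13\delta .\tag{11}$$

The last term cancels the contact term produced by differentiating $1/r$ twice.

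As in Oseen's treatment of a viscous wake, we use $\xi=r\mp z$, for which $\nabla^2f(\xi)=(2/r)(\xi f')'$. Because $\xi h'=-\sin\xi$, the bounded function

$$H_{\mathbf n}=\frac{h(r-z)+h(r+z)}{16\pi}$$

satisfies $-\nabla^2H_{\mathbf n}=K_0$. Integration by parts gives

$$Q_{\mathbf n,\mathbf e}=\langle\nabla\rho,H_{\mathbf n}\nabla\rho\rangle-\langle\partial_e\rho,K_0\,\partial_e\rho\rangle+\tfrac13P.\tag{12}$$

Direct differentiation also gives $\partial_zH_{\mathbf n}=-\frac12G\sin z$ and $\nabla^2K_0=-\delta-2\partial_z(G\sin z)$. Hence $4\partial_z^2H_{\mathbf n}=\nabla^2K_0+\delta$, or

$$\langle\partial_z\rho,H_{\mathbf n}\partial_z\rho\rangle=\tfrac14\langle\nabla\rho,K_0\nabla\rho\rangle-\tfrac14P.\tag{13}$$

Call a functional *negligible* if, for each $\varepsilon>0$, its modulus is at most $\varepsilon T+C_\varepsilon P$ for all states. Such a term changes $\Lambda(M)$ by at most $\max(\varepsilon,C_\varepsilon/M)$, so it does not affect $\Lambda(\infty)$.

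Fix a radial Schwartz function $\phi\ge0$ with unit integral and with $\hat\phi$ supported in $k\le1$. Let $\bar\rho=\phi*\rho$. Convexity of $T$ in $\rho$, the Cauchy-Schwarz inequality and Plancherel's theorem give, respectively,

$$T[\bar\rho]\le T,\qquad\|\nabla\bar\rho\|_1^2\le\|\nabla\rho\|_1^2\le4T,\qquad\|\nabla\bar\rho\|_2^2\le\|\bar\rho\|_2^2\le P.\tag{14}$$

For a real even kernel $J$ and $f_{\mathbf y}=\rho(\cdot+\mathbf y)-\rho$, expansion of the right side shows that

$$\langle\rho,J\rho\rangle-\langle\bar\rho,J\bar\rho\rangle=\frac12\int(\phi*\phi)(\mathbf y)\,\langle f_{\mathbf y},Jf_{\mathbf y}\rangle\,d^3y .$$

We have $\|f_{\mathbf y}\|_2^2\le4P$ and $\|f_{\mathbf y}\|_1^2\le4y^2T$. Any splitting $J=J_1+J_2$ therefore yields

$$|\langle\rho,J\rho\rangle-\langle\bar\rho,J\bar\rho\rangle|\le2\|\hat J_1\|_\infty P+C\|J_2\|_\infty T.\tag{15}$$

Take $J=K$, and let $J_2$ be the part of $K_{\rm reg}$ with $r>A$, where $A$ is large. By Eq. (3), $Q[\rho]-Q[\bar\rho]$ is negligible.

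Equation (14) also implies

$$|\langle\partial_i\bar\rho,J\partial_j\bar\rho\rangle|\le P\int_{r<A}|J|+4T\sup_{r>A}|J| .\tag{16}$$

This is negligible whenever $J$ is locally integrable and vanishes at infinity, as $K_0$ does. The estimates are uniform in $\mathbf n$ and $\mathbf e$. Applying Eq. (12) to $\bar\rho$, we obtain

$$Q=\langle\nabla\bar\rho,H\nabla\bar\rho\rangle+\text{negligible},\qquad H=\int H_{\mathbf n}\,d\mu .\tag{17}$$

In particular $|Q|\le C(T+P)$, so $\Lambda(M)$ is finite.

### C. Collimated-beam threshold

*Reduction to Eq. (6).* Orient $H_*$ along $\mathbf n$. We claim that $H_{\mathbf n}-H_*\to0$ as $r\to\infty$, uniformly in direction. Since $|h(\xi)|\le2/\xi$, the term $h(r+|z|)$ tends to zero. With $\xi=r-|z|$,

$$\frac{x^2}{2|z|}=\xi\Big(1+\frac{\xi}{2|z|}\Big).$$

If $\xi>D$, both $h(\xi)$ and $h(x^2/2|z|)$ have modulus at most $2/D$. If $\xi\le D$, their arguments approach each other uniformly. As $D$ is arbitrary, the claim follows.

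By Eqs. (13) and (16), each beam thus contributes $Q_*[\bar\rho]$ to Eq. (17), up to a negligible term. This contribution is at most $\Lambda_*$ times the kinetic energy of $\bar\rho$ transverse to $\mathbf n$. The $\mu$-average of that energy is at most $bT$, so

$$\Lambda(\infty)\le b\Lambda_* .\tag{18}$$

*Dependence on the strongest axis.* Let $w_\theta$ be the largest fraction of the intensity within an angle $\theta$ of any axis. By compactness of the sphere, $w_\theta\to w$ as $\theta\to0$. Beams farther than $\theta$ from the axis of $\mathbf r$ have $r\pm z\ge r(1-\cos\theta)$, so their contribution to $H(\mathbf r)$ vanishes as $r\to\infty$. For each remaining beam, one of the two $h$ terms tends to zero. The other lies in the range of $h$, which is $[h(\pi),h(0)]$ and contains zero.

At large $r$, therefore, $16\pi H$ approaches the interval $[wh(\pi),wh(0)]$ uniformly. This interval has length $w\,{\rm Si}(\pi)$, with ${\rm Si}(\pi)=1.8519\ldots$ Hence $H$ is the sum of a constant, a function of modulus at most $w\,{\rm Si}(\pi)/32\pi$, and a bounded function vanishing at infinity. The constant drops out of Eq. (17) because $\int\nabla\bar\rho=0$. Equations (14) and (16) then give

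$$\Lambda(\infty)\le\frac{w\,{\rm Si}(\pi)}{8\pi}.\tag{19}$$

*Bound states.* Choose $z$ along the strongest axis. We stretch an arbitrary smooth, compactly supported state into a pencil, the shape identified in Ref. [3]:

$$\rho_\ell(\mathbf x,z)=\ell^{-4}\rho(\mathbf x/\ell,z/\ell^2).\tag{20}$$

For $z\ne0$ and $\ell\to\infty$, $H_{\mathbf n}(\ell\mathbf x,\ell^2z)$ tends to $H_*(\mathbf x,z)$ for beams on this axis and to zero for all others. After a change of variables, the last two terms of Eq. (12) are $O(\ell^{-3})$. Dominated convergence gives

$$\ell^2Q[\rho_\ell]\to wQ_*[\rho],\qquad\ell^2T[\rho_\ell]\to T_\perp[\rho],\qquad P[\rho_\ell]=\ell^{-4}P[\rho].\tag{21}$$

Smooth, compactly supported states suffice in Eq. (6), because $Q_*$ is continuous in $\nabla_\perp\rho\in L^1$. Thus, for *every* $M$,

$$\Lambda(M)\ge w\Lambda_* .\tag{22}$$

*Lower bound on $\Lambda_*$.* Put $s=|z|$. The kernel of $Q_*$ acting on densities is

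$$-\nabla_\perp^2H_*=\frac{\cos(x^2/2s)}{8\pi s},\tag{23}$$

with the transverse integrals done first. Take

$$\rho=\frac{e^{-x^2}}{3\pi}\quad(0<z<3),\qquad\rho=0\quad\text{otherwise}.\tag{24}$$

This state has $T_\perp=1$. For two points drawn from it, $|\mathbf x-\mathbf x'|^2/2$ is exponentially distributed with unit mean. The transverse average of Eq. (23) is then $s/[8\pi(1+s^2)]$, and

$$8\pi\Lambda_*\ge\frac29\int_0^3\frac{(3-s)s}{1+s^2}ds=\frac{\ln10}{3}-\frac29(3-\arctan3)>0.3784 .\tag{25}$$

*Upper bound on $\Lambda_*$.* The transverse Fourier transform of Eq. (23) is $\frac14\sin(sp^2/2)$. Define $v(z)=e^{-iz\nabla_\perp^2/2}\rho(\cdot,z)$ in $L^2(\mathbb R^2)$, with inner product $(\cdot,\cdot)$. Since $\rho$ is real,

$$Q_*=\frac12\iint_{z'<z}{\rm Im}\,\big(v(z'),v(z)\big)\,dz'dz .$$

This is a signed area swept by a curve with velocity $v$, and we bound it as in Dido's isoperimetric problem. Introduce the arclength $dt=\|v\|dz$, the total length $\mathcal L$, and the unit tangent $u=v/\|v\|$. Then

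$$Q_*=\frac12\int_0^{\mathcal L}\!\!\int_0^{\mathcal L}\frac{{\rm sgn}(t-t')}{2i}\big(u(t'),u(t)\big)\,dt'dt .$$

The kernel ${\rm sgn}(t-t')/2i$ has the complete set of eigenfunctions $e^{i\nu t}$, where $\nu$ is an odd multiple of $\pi/\mathcal L$. The eigenvalues are $-1/\nu$. Its norm is therefore $\mathcal L/\pi$, and $Q_*\le\mathcal L^2/2\pi$.

The sharp planar Gagliardo-Nirenberg inequality [9] states that

$$\int\psi^4\,d^2x\le\frac{2}{N_T}\int\psi^2\,d^2x\int|\nabla_\perp\psi|^2\,d^2x ,$$

where $N_T=11.70\ldots$ is the squared norm of the Townes soliton. Apply it in each plane of constant $z$, and then use Cauchy-Schwarz in $z$. This gives $\mathcal L^2\le2T_\perp/N_T$, so

$$\Lambda_*\le\frac1{\pi N_T}.\tag{26}$$

Finally, $(Na/\lambda)I_c/I_0=7/(96\pi^2\Lambda)$. Equations (22), (25) and (26) prove Eq. (7). Equations (18), (19) and (22) prove Eq. (8), where the limit exists by monotonicity.

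### D. Isotropic threshold

*The Bragg singularity.* The transform of $K_0$ is the even part of the principal value of $1/(k^2+2\mathbf k\cdot\mathbf n)$. Put $t=\mathbf k\cdot\mathbf n/k$. For any polarization, the azimuthal average of $|\mathbf e\cdot\mathbf k|^2$ is $k^2(1-t^2)/2$. The rotational average of Eq. (11) therefore has the transform

$$W(k)=\frac13+\frac12\,{\rm P}\!\!\int_{-1}^1\frac{1-k^2(1-t^2)/2}{k^2+2kt}dt=\frac13-\frac{k^2}8+\Big(1-\frac{k^2}2+\frac{k^4}8\Big)W_\infty(k),\tag{27}$$

$$W_\infty(k)=\frac1{4k}\ln\Big|\frac{k+2}{k-2}\Big| .$$

For a wide Gaussian, $Q/P\to W(0)=7/12$. This reproduces Eq. (1) and shows that $\Lambda>0$ for isotropic light. However, $W$ diverges on the sphere $k=2$, which a wide Gaussian does not sample.

For any illumination, averaging $Q$ over rigid rotations of a state gives the isotropic $Q$. Some orientation does at least as well as the average, at the same $T$ and $P$. This proves the comparison in (iii), and also $\Lambda>0$ in general.

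For the rest of this subsection the light is isotropic. Write $[F]=\int F(k)|\hat\rho|^2d^3k/(2\pi)^3$, so that $P=[1]$ and $Q=[W]$. The difference $W-W_\infty$ is continuous and vanishes at infinity, so it is bounded.

The function $W_\infty$ is the transform of $\sin2r/8\pi r^2$. Restricting this kernel to $r<A$ gives

$$W_A(k)=\frac1{4k}\int_{|k-2|A}^{(k+2)A}\frac{1-\cos t}{t}dt=L_A(k)+O(1),\tag{28}$$

$$L_A(k)=\frac18\ln_+\min\Big(A,\frac1{|k-2|}\Big),$$

where $\ln_+=\max(\ln,0)$. The error is uniform in $k$ and $A\ge1$. For $|k-2|\ge1$ this follows from $0\le W_A\le2W_\infty$. For $|k-2|<1$ it follows from $\int_0^y(1-\cos t)\,dt/t=\ln_+y+O(1)$. Likewise $W_\infty=L_\infty+O(1)$, so

$$Q=[L_\infty]+O(P).\tag{29}$$

*Kinetic cutoff.* Apply Eq. (15) with $J=J_2$ equal to the part of $\sin2r/8\pi r^2$ with $r>A$. This kernel is $O(A^{-2})$. Its transform $W_\infty-W_A$ is uniformly bounded for $k\le1$, where the transform of $\bar\rho$ is supported. Hence

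$$Q\le[L_A]+C\big(P+T/A^2\big).\tag{30}$$

Spherical states obey a stronger estimate. With $U=r\rho$, we have $\hat\rho=(4\pi/k)\int_0^\infty U\sin kr\,dr$ and $P=4\pi\int_0^\infty U^2dr$. Let $|k-2|\le1$. By Cauchy-Schwarz, the range $r<A$ contributes at most $C\sqrt{AP}$ to $|\hat\rho|$. After integration by parts, the range $r>A$ contributes at most a constant times

$$\int_A^\infty|U'|\,dr\le2\int_A^\infty r|\rho'|\,dr\le\frac{C\sqrt T}{A}.$$

The function $L_\infty-L_A$ is supported in $|k-2|\le1/A$ and has integral $O(1/A)$. Therefore

$$Q\le[L_A]+C\big(P+T/A^3\big)\qquad\text{(spherical states)}.\tag{31}$$

*Positivity of the density.* A nonnegative density cannot put all its spectral weight near $k=2$. We quantify this by a device used for distance-avoiding sets [10]. Suppose a fixed smooth function $\Theta\le1$ satisfies $[\Theta]\ge0$ and $\Theta(2)=-\tau<0$. Put $B=\ln A/[8(1+\tau)]$.

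For $|k-2|\le1/\ln A$ we have $L_A+B\Theta\le B+O(1)$. Elsewhere $L_A+B\Theta\le B+\frac18\ln\ln A$. Since $[L_A]\le[L_A+B\Theta]$,

$$[L_A]\le\big(1+o(1)\big)\frac{\ln A}{8(1+\tau)}\,P,\tag{32}$$

uniformly over such states as $A\to\infty$.

For a general state take $\Theta=\sin(3\pi k/4)/(3\pi k/4)$. This is the transform of a positive spherical shell, so $[\Theta]\ge0$, and $\tau=2/3\pi$. Setting $A=M^{1/2}$ in Eq. (30) gives

$$M\Lambda=\sup\frac{Q}{P+T/M}\le\frac{1+o(1)}{16\,(1+2/3\pi)}\ln M .$$

This is the lower bound in Eq. (9).

For a spherical state take $\Theta=\cos(\pi k/2)$, so that $\tau=1$. Extend $U$ to an odd function on the line. Then $[\Theta]$ is a positive multiple of $\int U(r)U(r+\pi/2)\,dr$, which is nonnegative if $\rho$ vanishes for $r<\pi/2$. Equation (32) thus applies to the part of $\rho$ outside that ball.

The part inside has transform bounded by $C\sqrt P$, so for it $[L_A]\le CP$. The triangle inequality for $[L_A]^{1/2}$ extends Eq. (32) to the whole density. Setting $A=M^{1/3}$ in Eq. (31) gives $M\Lambda^{\rm sph}\le(1+o(1))\ln M/48$, which is the lower bound in Eq. (10).

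*Modulated bound states.* Let $g(t)=\sum_jg_je^{2ijt}$ be smooth, even and strictly positive, and put

$$f=\frac{2|g_1|^2}{\sum_j|g_j|^2}.$$

The function $\max(\cos2t,0)$ has $g_1=1/4$ and mean square $1/4$. Approximating it brings $f$ arbitrarily close to $1/2$.

Consider the normalized density proportional to $g(z)\rho_\ell$, with $\rho_\ell$ from Eq. (20). This is a modulated pencil as in Ref. [3], with the proportions of Knapp's example in Fourier restriction theory [11]. It has $T=O(1)$ and $P\asymp\ell^{-4}$, where $\asymp$ means equality up to constant factors. Its transform is proportional to

$$\sum_jg_j\,\hat\rho\big(\ell\mathbf k_\perp,\ell^2(k_z-2j)\big).$$

The terms become orthogonal as $\ell\to\infty$. The share of $P$ in the two regions $k_\perp\le D/\ell$, $|k_z\mp2|\le D/\ell^2$ therefore tends to $f$, when first $\ell$ and then $D$ tend to infinity. In these regions $|k-2|\le C_D/\ell^2$. As $L_\infty\ge0$, Eq. (29) gives

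$$Q/P\ge\big(f-o(1)\big)\tfrac18\ln\ell^2 .$$

Choose $\ell^4=M/\ln M$, so that $T/M=o(P)$. Letting $f\to1/2$ yields $M\Lambda\ge(1-o(1))\ln M/32$. This is the upper bound in Eq. (9).

For spherical states take $\rho\propto g(r)\chi^2(r/R)$, with $\chi$ smooth and supported in $(1,2)$. Now $T=O(1)$ and $P\asymp R^{-3}$. The odd extension of $U$ is $g$ times an envelope of width $R$. The same argument in one dimension places a share approaching $f$ of $P$ in $|k-2|\le D/R$. With $R^3=M/\ln M$ we obtain $M\Lambda^{\rm sph}\ge(1-o(1))\ln M/48$. This completes (ii) and (iii).

### E. Existence of the self-bound state

For $I<I_c$ every state has $E>0$, while dilation sends $E$ to zero. There is thus no ground state.

For $I>I_c$ we use the standard concentration-compactness argument [12,13]. Let $E_0=\inf E<0$. Since $\hat K_{\rm dip}\le1/3$, the proviso in (iv) ensures that $MP\ge\gamma\langle\rho,K_{\rm dip}\rho\rangle$. Hence

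$$E\ge T-C\gamma\langle\rho,r^{-1}\rho\rangle\ge T-C\gamma\sqrt T .$$

A minimizing sequence $\psi_j$ is therefore bounded in $H^1$, and its Coulomb integral stays away from zero. By the Hardy-Littlewood-Sobolev inequality, so does $\|\psi_j\|_{12/5}$. Lions' lemma [12] states that such a sequence has, after translations, a subsequence with a nonzero weak limit $\psi$.

Put $\chi_j=\psi_j-\psi$. By local compactness, $\psi\chi_j\to0$ strongly and $\chi_j^2\to0$ weakly in $L^{6/5}\cap L^2$. Both $P$ and $Q$ are bounded quadratic forms on this space, so

$$E[\psi_j]=E[\psi]+E[\chi_j]+o(1).$$

The kinetic energy is positive and quadratic in the wavefunction, and the interaction is quartic. A function of squared norm $\kappa\le1$ consequently has energy at least $\kappa^2E_0$. With $\kappa=\|\psi\|_2^2>0$ we find

$$E_0\ge\big[\kappa^2+(1-\kappa)^2\big]E_0 .$$

Since $E_0<0$, this forces $\kappa=1$. Then $\liminf E[\chi_j]\ge0$, so $E[\psi]=E_0$, proving (iv).

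Together with Eqs. (9) and (10), this implies spontaneous breaking of rotational symmetry. Fix $(I/I_0)\ln M$ strictly between $56/3$ and $28$. For large $N$ the isotropic model has a ground state of negative energy, while every spherical state has positive energy.

## III. Number of Self-Bound Atoms

At a given intensity, the binding condition sets a *minimum* atom number. By Eq. (7), a triad binds every cloud with

$$N\ge1.48\,\frac{\lambda}{a}\frac{I_0}{I}.\tag{33}$$

For rubidium ($a\approx5.3$ nm) and $\lambda=1064$ nm, a cloud of $10^5$ atoms has $I_c<I_0/330$. No large-$N$ approximation enters this bound.

Nor does adding atoms force a high density. Let $w>0$, fix $\zeta>1$, and set

$$I=0.491\,\zeta\,\frac{\lambda}{wNa}\,I_0 ,$$

so that $\gamma$ is independent of $N$. Insert smooth approximations of the state (24), which has $P=1/6\pi$, into Eq. (21). Choosing $\ell^2=M/[3\pi(\zeta-1)]$ gives

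$$\limsup_{N\to\infty}ME_0\le-\frac{3\pi}{2}(\zeta-1)^2.\tag{34}$$

This trial pencil has physical length $4Na/(\zeta-1)$.

To control the true ground state, we use the theorem of Kenig, Ruiz and Sogge [14] that convolution with $e^{\pm ir}/r$ is bounded from $L^{4/3}(\mathbb R^3)$ to $L^4(\mathbb R^3)$. The same then holds for $K_0$.

Since $\hat K$ is bounded for $k\ge3$, we may convolve $\rho$ with a Schwartz function whose transform equals one for $k\le3$, changing $Q$ by $O(P)$. The resulting function and its gradient have $L^{4/3}$ norms at most $C\|\rho\|_{4/3}\le CP^{1/4}$. Equation (11) thus gives $Q\le C(\sqrt P+P)$. For large $M$ the ground state obeys

$$|E_0|+\tfrac12MP\le C\gamma\sqrt P .$$

With Eq. (34), this forces $P\asymp M^{-2}$ and $|E_0|\asymp M^{-1}$. Its mean density is therefore

$$Nq^3P\asymp\frac{1}{Na^2\lambda},\tag{35}$$

with constants depending on $\zeta$ and $w$. This establishes, for the exact ground state at fixed $\zeta$ and for any finite set of beams, the volume scaling found variationally for one beam in Ref. [3]. The ceiling on $N$ in Ref. [2] applies to clouds that are to experience a pure $1/r$ force, but it does not limit self-binding.

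## IV. Loss Rates

The single-atom Rayleigh rate [2,8] satisfies

$$\hbar\Gamma_{\rm ray}=\frac{I\alpha^2q^3}{6\pi c\epsilon_0^2}=\frac{\gamma E_R}{3\pi N}.$$

At threshold $\gamma=1/\Lambda$, so the bounds of Sec. II C become

$$3.9\le\lim_{N\to\infty}\frac{N\hbar\Gamma_{\rm ray}}{E_R}\le\frac{7.1}{w}.\tag{36}$$

Neither bound contains the scattering length or the polarizability.

Above threshold, Eq. (34) gives

$$\liminf_{N\to\infty}\frac{|E_0|E_R}{\hbar\Gamma_{\rm ray}}\ge0.0084\,w\,\frac{\lambda}{a}\frac{(\zeta-1)^2}{\zeta}.\tag{37}$$

The weaker binding of a large cloud is thus matched by a lower scattering rate. For the rubidium triad with $N=10^5$ and $\zeta=10$, the intensity is about $I_0/34$ and the trial pencil is $0.24$ mm long. The right side of Eq. (37) is then about $4.5$.

These figures concern independent-atom scattering only. We have not analyzed collective scattering and radiation pressure [3], interference losses [1,2], or forces from nonuniform beam profiles.

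## V. Conclusions

In the mean-field pair-potential model, the self-binding threshold falls to zero with increasing atom number for every illumination. It is of order $1/N$ precisely when a finite fraction of the light is collimated, and collinear beams are asymptotically optimal. Isotropic light is the least favorable choice, with a threshold of order $1/\ln N$. The exact TF threshold of the potential of Ref. [2] is consequently zero rather than $I_0$.

The isotropic decrease is slow: the leading term of its upper bound drops below $I_0$ only near $M\sim10^8$. The practical gain therefore lies with collimated beams, including the original triad. The model itself assumes monochromatic plane waves and an optically thin cloud. The exact value of $C_*$, the limiting coefficient for a triad, and the sharp constant in Eq. (9) remain open.
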